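\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\lcr}{\lambda_{\mathrm{cr}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\id}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Sharp conditions for dispersion management solitons]{Sharp conditions for the existence of dispersion management solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the constrained minimization problem for dispersion management solitons. For positive average dispersion we prove a threshold theorem for arbitrary dispersion profiles, with no growth restriction on the nonlinearity at infinity and with only the limiting form of the Ambrosetti--Rabinowitz condition. One explicit function decides whether the energy is bounded below and whether the threshold is positive. The threshold itself is settled outside a borderline case. For zero average dispersion we reach the endpoint condition on the profile and rule out minimizers below the threshold. Without any Ambrosetti--Rabinowitz condition, minimizers still exist for an unbounded set of powers, but the threshold theorem is false: we construct an example with a whole interval of powers above the threshold for which there is no minimizer.
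\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The variational problems}
Let $\mu$ be a Borel probability measure on $\R$, let $T_r=e^{ir\partial_x^2}$, and let $\dav\ge0$. Put $X=H^1(\R)$ if $\dav>0$ and $X=L^2(\R)$ if $\dav=0$, and write $\|\cdot\|$ for the $L^2$ norm. We consider
\begin{equation}\label{min}
E_\lambda=\inf\{H(f):f\in X,\ \|f\|^2=\lambda\},\qquad \lambda>0,
\end{equation}
where
\[
H(f)=\frac{\dav}{2}\|f'\|^2-N(f),\qquad N(f)=\iint_{\R^2}V(|T_rf(x)|)\,dx\,\mu(dr).
\]
The problem is invariant under translations and, if $\dav=0$, under boosts $f\mapsto e^{ivx}f$. We call it \emph{compact} at $\lambda$ if $E_\lambda>-\infty$ and, modulo these symmetries, every minimizing sequence has a subsequence converging in $X$ to a minimizer. Set
\[
\lcr=\inf\{\lambda:E_\lambda<0\},\qquad \lambda_\infty=\inf\{\lambda:E_\lambda=-\infty\},\qquad \inf\emptyset=\infty .
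\]

For $V(a)=a^4$, minimizers were found in \cite{ZGJT} for $\dav>0$ and in \cite{Kunze,HL} for $\dav=0$. Choi, Hundertmark and Lee \cite[Theorems 1.2 and 1.4]{CHL} proved existence for all $\lambda>\lcr$ for general potentials. They assume $|V'(a)|\lesssim a^{\gamma_1-1}+a^{\gamma_2-1}$ and the Ambrosetti--Rabinowitz condition $aV'(a)\ge\gamma_0V(a)$ with $\gamma_0>2$. They also need $\mu$ to have a compactly supported density $\psi\in L^p$. Here $2<\gamma_1\le\gamma_2<10$ and $p>4/(10-\gamma_2)$ if $\dav>0$, while $2<\gamma_1\le\gamma_2<6$ and $p>4/(6-\gamma_2)$ if $\dav=0$.

Hundertmark, Lee, Ried and Zharnitsky \cite{HLRZ} allowed saturating potentials $V\ge0$, at the price of $3\le\gamma_1\le\gamma_2<5$ when $\dav=0$. Neither paper treats $\lambda=\lcr$. Choi and Lee \cite{CL} did so for pure powers and $\psi=\id_{[0,1]}$ in two dimensions, and remarked on the one-dimensional analogue.

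Our hypotheses involve $\mu$ through its concentration function $Q$. Define
\[
Q(\tau)=\sup_{r\in\R}\mu([r,r+\tau]),\qquad \Theta(a)=\frac{V(a)\,Q(a^{-4})}{a^6}.
\]
\begin{enumerate}[\bf B1)]
\item $V:[0,\infty)\to\R$ is continuous, positive somewhere, and $V(a)=o(a^2)$ as $a\to0$.
\item For some $\gamma_0\ge2$, the function $a^{-\gamma_0}V(a)$ is nondecreasing on $(0,\infty)$.
\item (Used only for $\dav=0$.) $\mu$ has a density $\psi$, and for some $\gamma\in[2,6]$ the numbers
\[
\limsup_{a\to\infty}a^{-\gamma}|V(a)|,\qquad \limsup_{\tau\to0}\tau^{-(\gamma-2)/4}Q(\tau)
\]
are finite and at least one of them is zero.
\end{enumerate}
These follow from the hypotheses of \cite{CHL}, and also from those of \cite{HLRZ}. Finally, let $\ell=\limsup_{a\to0}a^{-6}V(a)$, and put $\lambda_*=\pi(\dav/8\ell)^{1/2}$ if $\ell>0$ and $\lambda_*=\infty$ if $\ell\le0$.

\begin{theorem}[Positive average dispersion]\label{thm:pos}
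Let $\dav>0$, let $\mu$ be arbitrary, and assume B1 and B2. Then $\lcr<\infty$, and the following hold.
\begin{enumerate}[\rm(i)]
\item If $\lambda<\lcr$, then $E_\lambda=0$ and there is no minimizer. If $\lcr<\lambda<\lambda_\infty$, then $E_\lambda<0$ and \eqref{min} is compact. If $\lambda>\lambda_\infty$, then $E_\lambda=-\infty$.
\item One has
\begin{align*}
\lambda_\infty=\infty&\iff \lim_{a\to\infty}\Theta(a)=0,\\
\lambda_\infty>0&\iff\limsup_{a\to\infty}\Theta(a)<\infty,\\
\lcr>0&\iff\sup_{a>0}\Theta(a)<\infty.
\end{align*}
\item If $0<\lcr<\min\{\lambda_*,\lambda_\infty\}$, there is a minimizer for $\lambda=\lcr$.
\end{enumerate}
\end{theorem}

For positive combinations of powers this leads to a complete answer.

\begin{corollary}\label{cor}
Let $\dav>0$, $\int|r|\,\mu(dr)<\infty$, and $V(a)=\sum_{j=1}^Jc_ja^{s_j}$ with $c_j>0$ and $2<s_1<\dots<s_J$. Then $E_\lambda$ is finite for all $\lambda$ if and only if $Q(\tau)=o(\tau^{(s_J-6)/4})$ as $\tau\to0$. In that case the set of $\lambda$ for which a minimizer exists is
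\begin{enumerate}[\rm(i)]
\item $(0,\infty)$ if $s_1<6$;
\item $(\lambda_*,\infty)$ if $V(a)=c_1a^6$;
\item $[\lcr,\infty)$, with $\lcr>0$, in all other cases.
\end{enumerate}
\end{corollary}

\begin{theorem}[Zero average dispersion]\label{thm:zero}
Let $\dav=0$ and assume B1--B3. Then $\lcr<\infty=\lambda_\infty$, and the following hold.
\begin{enumerate}[\rm(i)]
\item If $\lambda<\lcr$, then $E_\lambda=0$ and there is no minimizer. If $\lambda>\lcr$, then $E_\lambda<0$ and \eqref{min} is compact.
\item Let $\psi$ be bounded with compact support, and let $V(a)\le-ca^p+Ca^q$ with $c>0$ and $2<p<q$. If $p+q\le8$, then $\lcr>0$. If $p+q<8$, there is a minimizer for $\lambda=\lcr$.
\item Let $\psi$ be bounded, and bounded away from zero on some interval. If $V(a)=-a^p+a^q$ with $2<p<q<6$ and $p+q>8$, then $\lcr=0$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) If $\psi\in L^p$ with $p<\infty$, then $Q(\tau)=o(\tau^{1-1/p})$. Hence for growth $V(a)\lesssim a^\gamma$ at infinity, the endpoints $p=4/(10-\gamma)$ for $\dav>0$, $6\le\gamma<10$, and $p=4/(6-\gamma)$ for $\dav=0$, $\gamma<6$, are admitted, without compact support. For $\dav>0$ and $\gamma<6$ nothing is required of $\mu$. Critical growth is covered too: for bounded $\psi$ and $V(a)=a^4+a^{10}$ one has $0=\lcr<\lambda_\infty$.

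(ii) B3 is sharp for $V(a)=a^\gamma$, $2<\gamma\le6$. Put $\alpha=(\gamma-2)/4$. By Lemmas \ref{lem:large} and \ref{lem:gauss}, $E_\lambda$ is finite exactly when $Q(\tau)\lesssim\tau^\alpha$. This bound alone does not give a minimizer. Indeed, for $\psi(r)=\alpha r^{\alpha-1}\id_{(0,1)}(r)$ the quantity
\[
N(\delta^{1/2}f(\delta\,\cdot))=\alpha\int_0^{\delta^2}r^{\alpha-1}\|T_rf\|_\gamma^\gamma\,dr
\]
increases strictly with $\delta$. The case $\gamma=6$ of this argument is in \cite{CHL}, following \cite{Stan}.

(iii) Nonexistence below the threshold for $\dav=0$ was left open in \cite[Remarks 5.2]{CHL}. Corollary \ref{cor} shows that the sextic power must be excluded from the one-dimensional statement in \cite[Remark 1.2]{CL}.
\end{remarks}

Assumption B2 excludes the cubic--quintic potential $a^4-a^6$. For the local problem $\mu=\delta_0$, no such assumption is needed for existence above the threshold \cite{JL}. It is therefore natural to ask whether B2 can be dropped. Part of the result survives.

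\begin{theorem}[Existence without B2]\label{thm:noAR}
Assume B1. Assume also $\limsup_{a\to\infty}\Theta(a)\le0$ if $\dav>0$, and B3 if $\dav=0$. Let $\sigma=\sup_{a>0}a^{-2}V(a)\in(0,\infty]$. For each $0<s<\sigma$ there is a smallest $\lambda=\lambda(s)>0$ with $E_\lambda=-s\lambda$, and \eqref{min} is compact at $\lambda(s)$. Moreover, $\lambda(s)$ increases strictly to $\infty$ as $s\uparrow\sigma$.
\end{theorem}

The threshold picture does not survive, even if all other hypotheses of \cite[Theorem 1.2]{CHL} are kept.

\begin{theorem}[B2 cannot be dropped]\label{thm:counter}
Let $\dav>0$. There exist a potential $V\in C^1$ obeying B1 and $|V'(a)|\lesssim a^2+a^5$, a bounded compactly supported density $\psi$ coming from a piecewise constant dispersion profile, and $m>0$, with the following property. One has $-\infty<E_\lambda<0$ for all $\lambda\ge m$, but \eqref{min} has no minimizer for any $\lambda\in[\frac65m,\frac54m]$.
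\end{theorem}

Some questions remain. We do not decide the borderline powers $\lambda=\lcr=\lambda_*$ and $\lambda=\lambda_\infty$ for general $V$. For $\dav=0$ we do not treat singular $\mu$, nor the threshold itself beyond Theorem \ref{thm:zero}(ii). We do not know whether B2 can be dropped for the particular density $\id_{[0,1]}$.

The proofs rest on a bound for the large values of $T_rf$ in terms of $Q$, proved in Section \ref{sec:est}. It allows us to approximate $V$ by compactly supported potentials, so that a Br\'ezis--Lieb splitting \cite{BL} can replace the bilinear estimates of \cite{CHL}. Section \ref{sec:energy} treats scaling and coercivity, and Section \ref{sec:exist} compactness. Theorems \ref{thm:pos} and \ref{thm:zero} are proved in Section \ref{sec:thr}, and Theorem \ref{thm:counter} in Section \ref{sec:non}.

\subsection{The connection with nonlinear optics}
Let $d_0$ be the mean zero, $L$-periodic part of the dispersion along a fiber, and let $D(t)=\int_0^td_0$. In the averaged model of Gabitov and Turitsyn \cite{GT}, $\mu$ is the image under $D$ of normalized Lebesgue measure on $[0,L]$; see \cite[Section 1.2]{CHL}. A segment on which $d_0=0$ produces an atom of $\mu$. Theorem \ref{thm:pos} covers every locally integrable $d_0$.

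Suppose that $V\in C^1$ and $|V'(a)|\lesssim a$ near zero, and for $\dav=0$ that $|V'(a)|\lesssim a+a^{\gamma-1}$. By the Lagrange multiplier rule, minimizers are then weak solutions of the dispersion management equation
\begin{equation}\label{EL}
\omega f=-\dav f''-\int T_{-r}\big[V'(|T_rf|)\operatorname{sgn}(T_rf)\big]\,\mu(dr).
\end{equation}

\section{Nonlinear estimates}\label{sec:est}
In Sections \ref{sec:est}--\ref{sec:thr} we assume B1, and also B3 if $\dav=0$. We write $u_f(r,x)=T_rf(x)$ and $d\nu=dx\,\mu(dr)$, and use the unitary Fourier transform. We will often use
\[
\|u_f\|_{L^2(\nu)}=\|f\|,\qquad \|u_f\|_\infty^2\le\|f\|\|f'\|,\qquad Q(t\tau)\le(1+t)Q(\tau).
\]

\subsection{Space-time bounds}
The first two results hold for every $\mu$. The next lemma is a $TT^*$ estimate with the time separation adapted to the amplitude. For Strichartz estimates with Frostman measures in time, see \cite{LLR,FLL}.

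\begin{lemma}[Large values]\label{lem:large}
If $2\le\gamma\le6$, $\|f\|^2\le\lambda$ and $a>0$, then
\[
\int_{|u_f|>a}|u_f|^\gamma\,d\nu\le C_\gamma\|f\|^\gamma S,\qquad S=\sup_{0<\tau\le\lambda^2a^{-4}}\tau^{-(\gamma-2)/4}Q(\tau).
\]
\end{lemma}

\begin{proof}
We may assume $S<\infty$. Fix $b>a$ and let $F=|u_f|^{\gamma-2}u_f\id_{\{a<|u_f|<b\}}$ and $M=\int|Fu_f|\,d\nu<\infty$. Then $\|F\|_{L^1(\nu)}\le M/a$ and $\|F\|_{L^{\gamma'}(\nu)}^{\gamma'}=M$. With $F_r=F(r,\cdot)$ we have $M=\la\int T_{-r}F_r\,\mu(dr),f\ra$, so
\[
M^2\le\|f\|^2\iint|\la T_{s-r}F_r,F_s\ra|\,\mu(dr)\mu(ds).
\]
Let $\tau_0=\lambda^2a^{-4}$. Since $\|T_t\|_{L^1\to L^\infty}\le(4\pi|t|)^{-1/2}$, the region $|r-s|>\tau_0$ contributes at most $M^2/2$ to the right side.

If $\gamma=2$, the integral over $|r-s|\le\tau_0$ is at most $2Q(\tau_0)M$ by the Cauchy--Schwarz inequality. If $\gamma>2$, then $\mu$ has no atoms, and $\Phi(r)=\mu((-\infty,r])$ identifies $(\R,\mu)$ with $[0,1]$ and Lebesgue measure. For $|r-s|\le\tau_0$,
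\[
\|T_{s-r}\|_{L^{\gamma'}\to L^\gamma}\le|r-s|^{-(\gamma-2)/(2\gamma)}\le S^{2/\gamma}|\Phi(r)-\Phi(s)|^{-2/\gamma}.
\]
The Hardy--Littlewood--Sobolev inequality in the variable $\Phi$ bounds the integral over this region by $CS^{2/\gamma}M^{2/\gamma'}$. In both cases $M^2\le C\|f\|^2S^{2/\gamma}M^{2/\gamma'}$. Solve for $M$ and let $b\to\infty$.
\end{proof}

\begin{proposition}\label{prop:GN}
If $f\in H^1$ and $\|f\|^2\le\lambda$, then, with an absolute constant $C$,
\[
\int\frac{|u_f|^6}{Q(|u_f|^{-4})}\,d\nu\le C\lambda^2(1+\lambda^2)\|f'\|^2 .
\]
\end{proposition}

\begin{proof}
We cut in frequency at a level depending on the amplitude, as in \cite{Rumin}. Let $f_a$ be the part of $f$ with frequencies $|k|>a^2/(2\lambda)$. Then $|u_{f-f_a}|\le a/2$, so Lemma \ref{lem:large} with $\gamma=2$ gives
\[
\nu\{|u_f|>a\}\le\nu\{|u_{f_a}|>a/2\}\le C(1+\lambda^2)a^{-2}Q(a^{-4})\|f_a\|^2 .
\]
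Also $b^6/Q(b^{-4})\le C\int_{b/2}^ba^5/Q(a^{-4})\,da$. Hence the left side is at most a constant times $(1+\lambda^2)\int_0^\infty a^3\|f_a\|^2da=(1+\lambda^2)\lambda^2\|f'\|^2$.
\end{proof}

In particular, if $\theta>0$ and $\limsup_{a\to\infty}\Theta(a)<\theta$, then
\begin{equation}\label{Nupper}
N(f)\le C_{V,\theta}\lambda+C\theta\lambda^2(1+\lambda^2)\|f'\|^2\qquad\text{for }\|f\|^2\le\lambda .
\end{equation}

For $\dav=0$ we need information on $\rho_r=|T_rf|^2$. Let
\[
A_f(y,v)=\int f(x)\overline{f(x+y)}e^{-ivx}\,dx .
\]
Then $|A_f|\le\|f\|^2$ and
\begin{equation}\label{moyal}
\int|A_f(y,v)|^2dv=2\pi\int\rho_0(x)\rho_0(x+y)\,dx,\qquad \iint|A_f|^2=2\pi\|f\|^4 .
\end{equation}
Galilei invariance gives $2\pi|\hat\rho_r(v)|^2=|A_f(2rv,v)|^2$. So for any weight $w\ge0$,
\begin{equation}\label{cone}
\int_{-R}^R\int w(v)|\hat\rho_r(v)|^2\,dv\,dr=\frac1{4\pi}\iint_{|y|\le2R|v|}\frac{w(v)}{|v|}|A_f(y,v)|^2\,dy\,dv .
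\end{equation}
The case $w(v)=|v|$, $R=\infty$ is the identity of Ozawa and Tsutsumi \cite{OT}.

\begin{lemma}\label{lem:Lq}
For $4<q<6$,
\[
\int_{-R}^R\|T_rf\|_q^q\,dr\le C_{q,R}\|f\|^{q-4}\|f\|_{8/(q-2)}^4 .
\]
\end{lemma}

\begin{proof}
Let $s=(q-4)/4$. By the H\"older and Sobolev inequalities,
\[
\int\rho_r^{q/2}\le\|\rho_r\|_1^{q/2-2}\|\rho_r\|_{4/(6-q)}^2\le C\|f\|^{q-4}\int|v|^{2s}|\hat\rho_r(v)|^2dv .
\]
On the cone in \eqref{cone} we have $|v|^{2s-1}\le C|y|^{2s-1}$. By \eqref{moyal}, it remains to bound $\iint|y|^{2s-1}\rho_0(x)\rho_0(x+y)\,dx\,dy$. The Hardy--Littlewood--Sobolev inequality bounds this by $C\|\rho_0\|_{4/(q-2)}^2$.
\end{proof}

\begin{lemma}[No jumps]\label{lem:range}
Let $f\in X$. For $\mu$-almost every $r$, the essential range of $|T_rf|$ contains $(0,\|T_rf\|_\infty)$.
\end{lemma}

\begin{proof}
For $\dav>0$ this follows from continuity. For $\dav=0$, \eqref{cone} shows that $\rho_r\in H^{1/2}$ for almost every $r$. Suppose such a $\rho_r$ omits $(a,b)$, where $0<a<b<\|\rho_r\|_\infty$. Then $G=\{\rho_r\ge b\}$ has finite positive measure, and $\id_G$ is a Lipschitz function of $\rho_r$. Thus $\int h^{-2}|G\triangle(G+h)|\,dh<\infty$. But $|G\triangle(G+h)|$ is subadditive in $h$ and tends to $2|G|$ at infinity. It is therefore at least $c|h|$ near zero, a contradiction.
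\end{proof}

\subsection{Splitting the nonlocal nonlinearity}

\begin{proposition}\label{prop:split}
\begin{enumerate}[\rm(i)]
\item On bounded subsets of $X$, $N$ is bounded and uniformly continuous with respect to the $L^2$ norm.
\item If $f\in X$ and $g_n\rightharpoonup0$ in $X$, then $H(f+g_n)=H(f)+H(g_n)+o(1)$.
\item If $(f_n)$ is bounded in $X$ and $\liminf N(f_n)>0$, then modulo the symmetries a subsequence converges weakly to some $f\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
On a bounded subset of $X$, $\int_{|u_f|>a}|V(|u_f|)|\,d\nu\to0$ uniformly as $a\to\infty$. This is clear for $\dav>0$, and follows from B3 and Lemma \ref{lem:large} for $\dav=0$. So we may cut off $V$ at a large amplitude. After that, $a^{-2}V(a)$ is a uniform limit of functions in $C_c^1((0,\infty))$. Hence $N$ is a uniform limit, on the given set, of functionals with potentials in $C^1_c((0,\infty))$. It suffices to treat such potentials. For them $|V'(a)|\le Ca$, which gives (i).

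(ii) We have $|V(|z+w|)-V(|z|)-V(|w|)|\le C|z||w|$, and the kinetic energy splits by weak convergence. So it suffices to show that $|u_{g_n}|\rightharpoonup0$ in $L^2(\nu)$. This follows if $u_{g_n}\to0$ in $\nu$-measure on bounded sets. The part of $u_{g_n}$ with frequencies $|k|\le K$ tends to zero pointwise. The remainder $w_n$ has $L^2(\nu)$ norm $O(1/K)$ if $\dav>0$. If $\dav=0$, Plancherel's theorem in $r$ gives $\sup_x\int|w_n(r,x)|^2dr=O(1/K)$, which suffices because $\mu$ has a density.

(iii) For some $\delta>0$ and all large $n$, we have $\int_{|u_{f_n}|\ge\delta}|u_{f_n}|^2d\nu\ge\delta$. After decreasing $\delta$, we may discard any set of $r$ of sufficiently small $\mu$-measure.

Let $\dav>0$. There are bounded $r_n$ and points $x_n$ with $|u_{f_n}(r_n,x_n)|\ge\delta$. Translate so that $x_n=0$, and pass to a subsequence with $r_n\to r$ and $f_n\rightharpoonup f$. Since $(1+|k|)^{-1}e^{-ir_nk^2}$ converges in $L^2$, we get $|u_f(r,0)|\ge\delta$.

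Let $\dav=0$. Discarding the set where $|r|>R$ or $\psi(r)>R$, for a large $R$, gives $\int_{-R}^R\|T_rf_n\|_4^4\,dr\ge c>0$. This integral is \eqref{cone} with $w=1$. The ranges $|v|>K$ and $|v|<1/K$ contribute $O(1/K)$, by \eqref{moyal} and the bound $|\hat\rho_r|\le\|f_n\|^2$ respectively. So the $L^2$ norm of $A_{f_n}$ on a fixed bounded set stays away from zero.

Put $g_{y,v}(x)=\pi^{-1/4}e^{ivx}e^{-(x-y)^2/2}$. We use the standard identity
\[
\iint|A_f(y,v)|^2e^{-(y^2+v^2)/2}\,dy\,dv=\iint|\la g_{y,v},f\ra|^4\,dy\,dv .
\]
Indeed, integrating in $v$ shows that both sides equal
\[
\sqrt{2\pi}\iiint f(x)\overline{f(x+p)f(x+q)}f(x+p+q)e^{-(p^2+q^2)/2}\,dx\,dp\,dq .
\]
Since $\iint|\la g_{y,v},f\ra|^2=2\pi\|f\|^2$, there are $y_n,v_n$ with $|\la g_{y_n,v_n},f_n\ra|\ge c'>0$. Every weak limit point of $e^{-iv_nx}f_n(x+y_n)$ is then nonzero.
\end{proof}

\section{The ground state energy}\label{sec:energy}
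Write $e(\lambda)=E_\lambda/\lambda$ and $\sigma=\sup_{a>0}a^{-2}V(a)$.

\begin{lemma}\label{lem:basic}
$E_\lambda$ is nonpositive and nonincreasing, and $e(\lambda)\to-\sigma$ as $\lambda\to\infty$. In particular $\lcr<\infty$.
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty$ and $g_L=L^{-1/2}g(\cdot/L)$. As $L\to\infty$ we have $g_L\rightharpoonup0$, $\|g_L'\|\to0$ and $\|u_{g_L}\|_\infty\to0$. Hence $H(g_L)\to0$, and $E_\lambda\le0$. By Proposition \ref{prop:split}, $H(f+g_L)\to H(f)$, while $\|f+g_L\|^2\to\|f\|^2+\|g\|^2$. Normalizing $f+g_L$ does not change the limit of the energy, which proves monotonicity.

Clearly $e\ge-\sigma$. By dominated convergence,
\[
\frac{H(g(\cdot/L))}{L}=\frac{\dav\|g'\|^2}{2L^2}-\iint V(|T_{r/L^2}g|)\,dx\,\mu(dr)\longrightarrow-\int V(|g|)\,dx .
\]
Letting $g$ approximate $a\id_{[0,1]}$ gives $\limsup_{\lambda\to\infty}e(\lambda)\le-a^{-2}V(a)$.
\end{proof}

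Under B2 we have $V(a)\ge-C_Va^2$ for all $a$, where we take $C_V=0$ if $V\ge0$. The next lemma does not use B3.

\begin{lemma}\label{lem:gauss}
Assume B2. If $V(a)>0$, then, with absolute constants $c,C>0$,
\[
E_\lambda\le a^4\big(C\dav\lambda^{-1}-c\lambda\min\{1,\lambda^2\}\Theta(a)\big)+C_V\lambda .
\]
\end{lemma}

\begin{proof}
Let $g$ be a normalized Gaussian, so that $|u_g|\ge c_1>0$ on $[0,1]^2$. Put $l=c_1^2\lambda/a^2$, and choose $r_0$ with $\mu([r_0,r_0+l^2])\ge Q(l^2)/2$. The function $f=\sqrt{\lambda/l}\,T_{-r_0}[g(\cdot/l)]$ satisfies $|u_f|\ge a$ on $[r_0,r_0+l^2]\times[0,l]$. By B2, $V\ge V(a)$ on $[a,\infty)$. Hence $N(f)\ge\frac12lQ(l^2)V(a)-C_V\lambda$. Now use $Q(l^2)\ge c\min\{1,\lambda^2\}Q(a^{-4})$ and $\|f'\|^2=C\lambda/l^2$.
\end{proof}

\begin{lemma}[Strict scaling inequality]\label{lem:scale}
Assume B2, and let $0\ne f\in X$ and $t>1$. Then $N(tf)\ge t^{\gamma_0}N(f)$. Equality forces $w_0=\lim_{a\to0}a^{-\gamma_0}V(a)$ to be finite and $V(|u_f|)=w_0|u_f|^{\gamma_0}$ almost everywhere. Consequently,
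\begin{equation}\label{strict}
H(tf)<t^2H(f)\qquad\text{whenever }N(f)>0 .
\end{equation}
\end{lemma}

\begin{proof}
The inequality holds pointwise, because $W(a)=a^{-\gamma_0}V(a)$ is nondecreasing. In the case of equality, Lemma \ref{lem:range} and continuity give $W(ta)=W(a)$ on $(0,\|T_rf\|_\infty)$, for $\mu$-almost every $r$. So $W$ is constant on that interval. Finally, \eqref{strict} is clear for $\gamma_0>2$. For $\gamma_0=2$ we have $w_0=0$, so equality would force $N(f)=0$.
\end{proof}

\begin{lemma}[Coercivity]\label{lem:coerc}
Let $\dav>0$. Suppose that $\limsup_{a\to\infty}\Theta(a)\le0$, or that B2 holds and $\lambda<\lambda_\infty$. Then $\{f:\|f\|^2\le\lambda,\ H(f)\le1\}$ is bounded in $H^1$.
\end{lemma}

\begin{proof}
The first case follows from \eqref{Nupper}. In the second, fix $t>1$ with $t^2\lambda<\lambda_\infty$, and write $K=\|f'\|^2$. From $H(tf)\ge E_{t^2\lambda}$ we get
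\begin{equation}\label{c1}
t^{-2}N(tf)\le\tfrac12\dav K+C .
\end{equation}
If $\gamma_0>2$, this gives $N(f)\le\frac12t^{2-\gamma_0}\dav K+C$, and we are done.

Let $\gamma_0=2$. Put $W(a)=a^{-2}V(a)$ and $B(a)=\int_{|u_f|>a}|u_f|^2d\nu$. Then
\[
N(f)=\int_0^\infty B(a)\,dW(a),\qquad t^{-2}N(tf)=\int_0^\infty B(a/t)\,dW(a).
\]
If $\|T_rf\|_\infty>a$, then $|T_rf|$ crosses from $a/t$ to $a$ on an interval of length at least $(a-a/t)^2/K$. Since $\|T_rf\|^2\le\lambda$, it follows that
\[
B(a/t)-B(a)\ge ca^4B(a)/K .
\]
Lemma \ref{lem:gauss} shows that $\Theta$ is bounded on $[1,\infty)$, and Lemma \ref{lem:large} gives $B(a)\le CQ(a^{-4})$. Thus $B(a)W(2a)\le Ca^4$ for $a\ge1$. A dyadic summation gives $\int_0^bB\,dW\le Cb^4$ for $b\ge1$. Taking $b^4=\veps K\ge1$, we obtain
\[
t^{-2}N(tf)-N(f)\ge c\veps\int_b^\infty B\,dW\ge c\veps\big(N(f)-C\veps K\big).
\]
Together with \eqref{c1} and $N(f)\ge\frac12\dav K-1$, this gives $c\veps(\frac12\dav-C\veps)K\le C'$. Fixing $\veps$ small bounds $K$.
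\end{proof}

\section{The existence proof}\label{sec:exist}

\begin{proposition}\label{prop:compact}
Let $E_\lambda<0$. If $\dav>0$, assume the hypotheses of Lemma \ref{lem:coerc}. Then \eqref{min} is compact at $\lambda$ if B2 holds, or if $e(\lambda')>e(\lambda)$ for all $\lambda'<\lambda$.
\end{proposition}

\begin{proof}
In both cases $e(\lambda')\ge e(\lambda)$ for $\lambda'\le\lambda$; under B2 this follows from \eqref{strict}. A minimizing sequence $(f_n)$ is bounded in $X$, and $\liminf N(f_n)>0$. By Proposition \ref{prop:split} we may assume $f_n\rightharpoonup f\ne0$. Put $g_n=f_n-f$. Then $\|g_n\|^2\to\lambda-\|f\|^2<\lambda$, so $H(g_n)\ge e(\lambda)\|g_n\|^2$ for large $n$. Splitting the energy yields
\[
H(f)\le e(\lambda)\|f\|^2<0 .
\]
Suppose $\|f\|^2<\lambda$. Then $e(\|f\|^2)\le e(\lambda)$, which contradicts the second hypothesis. Under B2, \eqref{strict} with $t^2=\lambda/\|f\|^2$ gives $H(tf)<E_\lambda$, which is also impossible.

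Hence $\|f\|^2=\lambda$, $f$ is a minimizer, and $g_n\to0$ in $L^2$. Then $N(g_n)\to0$ and $H(g_n)\to0$, so $g_n\to0$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noAR}]
By Lemma \ref{lem:coerc} and Proposition \ref{prop:split}(i), $e$ is finite and continuous. Given $\eta>0$, choose $\delta>0$ with $V(a)\le\eta a^2$ for $a\le\delta$. For $a>\delta$ we have $V(a)\le C_\eta a^6/Q(a^{-4})$ if $\dav>0$, and $V(a)\le C_\eta a^\gamma$ if $\dav=0$. Proposition \ref{prop:GN}, respectively Lemma \ref{lem:large}, then gives $e(\lambda)\ge-2\eta$ for small $\lambda$. (For $\gamma=2$, use $Q(\tau)\to0$ as $\tau\to0$.) Thus $e(\lambda)\to0$ as $\lambda\to0$.

By Lemma \ref{lem:basic}, $\lambda(s)$ exists and increases strictly, and $e>-s$ on $(0,\lambda(s))$. So Proposition \ref{prop:compact} applies at $\lambda(s)$.

Suppose $\lambda(s)\to\bar\lambda<\infty$ as $s\uparrow\sigma$. Then $\sigma<\infty$, $e(\bar\lambda)=-\sigma$, and $e>-\sigma$ on $(0,\bar\lambda)$. Hence there is a minimizer $f$ at $\bar\lambda$, and it must satisfy $V(|u_f|)=\sigma|u_f|^2$ almost everywhere. This contradicts Lemma \ref{lem:range} and B1.
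\end{proof}

\section{Threshold phenomena}\label{sec:thr}
The following way of reaching the threshold from above is used in \cite{JL,CL}.

\begin{lemma}\label{lem:thr}
Suppose that $\lcr>0$ and that there is no minimizer for $\lambda<\lcr$. Then $E_{\lcr}=0$. If $H(f_n)<0$, $\|f_n\|^2\to\lcr$ and $f_n\rightharpoonup f\ne0$ in $X$, then $f$ is a minimizer for $\lambda=\lcr$.
\end{lemma}

\begin{proof}
If $\|h\|^2\le\lcr$, then $H(h)=\lim_{t\uparrow1}H(th)\ge0$. This proves the first claim, and shows that $H(f_n-f)\ge0$ for large $n$. By splitting, $H(f)\le0$. So $f$ is a minimizer for the power $\|f\|^2\le\lcr$, which must therefore equal $\lcr$.
\end{proof}

We also use the sharp Gagliardo--Nirenberg inequality \cite{Weinstein},
\begin{equation}\label{GN}
\|f\|_6^6\le4\pi^{-2}\|f\|^4\|f'\|^2 .
\end{equation}
Equality holds only for translates, dilates and complex multiples of $\operatorname{sech}^{1/2}$.

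\begin{proof}[Proof of Theorem \ref{thm:pos}]
(i) A minimizer $f$ for $\lambda<\lcr$ would have $N(f)=\frac12\dav\|f'\|^2>0$. Then \eqref{strict} gives $H(tf)<0$ for all $t>1$, a contradiction. The rest follows from Lemma \ref{lem:basic} and Proposition \ref{prop:compact}.

(ii) By B1 and B2, $\Theta(a)>0$ for large $a$. The first two equivalences follow from \eqref{Nupper} and from Lemma \ref{lem:gauss} with $a\to\infty$. If $\sup\Theta<\infty$, Proposition \ref{prop:GN} gives $H\ge0$ for small $\lambda$. Otherwise $\Theta$ is unbounded above either at infinity, in which case $\lambda_\infty=0$, or at zero. In the latter case $V>0$ on $(0,\infty)$ by B2. So $C_V=0$, and Lemma \ref{lem:gauss} gives $E_\lambda<0$ for all $\lambda$.

(iii) Choose $f_n$ with $H(f_n)<0$ and $\|f_n\|^2\downarrow\lcr$. This sequence is bounded in $H^1$ by Lemma \ref{lem:coerc}. Suppose $\|f_n'\|\to0$ along a subsequence. Then $\|u_{f_n}\|_\infty\to0$, and \eqref{GN} gives
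\[
N(f_n)\le\big(\max\{\ell,0\}+o(1)\big)4\pi^{-2}\lcr^2\|f_n'\|^2<\tfrac12\dav\|f_n'\|^2
\]
for large $n$, because $\lcr<\lambda_*$. This contradicts $H(f_n)<0$. Hence $\liminf N(f_n)>0$, and Proposition \ref{prop:split}(iii) and Lemma \ref{lem:thr} apply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Everything follows from Theorem \ref{thm:pos} unless $s_1=6$, so assume $s_1=6$. The condition on $Q$ implies that $\mu$ has no atoms. It also implies $s_J<10$, since $Q(\tau)\ge c\tau$ for $\tau\le1$. Let $\phi$ be an optimizer of \eqref{GN} with $\|\phi\|^2=\lambda$, and let $\phi_L=L^{-1/2}\phi(\cdot/L)$. Since $|\|T_r\phi\|_6^6-\|\phi\|_6^6|\le C|r|$ and $\mu$ has a first moment, for large $L$
\[
H(\phi_L)\le\frac{\dav\|\phi'\|^2}{2L^2}\Big(1-\frac{\lambda^2}{\lambda_*^2}\Big)+CL^{-4}-cL^{1-s_2/2}.
\]
Here $c>0$, and the last term is absent if $J=1$. If $J\ge2$, then $E_{\lambda_*}<0$ because $s_2<10$. So $\lcr<\lambda_*$, and Theorem \ref{thm:pos}(iii) applies.

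If $J=1$, the last display and \eqref{GN} give $\lcr=\lambda_*$. A minimizer $f$ at $\lambda_*$ would make $T_rf$ an optimizer of \eqref{GN} for at least two values of $r$. The Fourier transform of an optimizer has no zeros and has an affine phase. Since $T_r$ multiplies by $e^{-irk^2}$, this is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
(i) In view of Proposition \ref{prop:split}(i), Lemma \ref{lem:basic} and Proposition \ref{prop:compact}, only nonexistence needs proof. Let $f$ be a minimizer with $\|f\|^2<\lcr$. For $t>1$ close to $1$ we have $0\ge N(tf)\ge t^{\gamma_0}N(f)=0$. Lemma \ref{lem:scale} gives $0=N(f)=w_0\int|u_f|^{\gamma_0}d\nu$. Thus $w_0=0$, and $V\ge0$ by B2. Lemma \ref{lem:gauss} now gives $\lcr=0$, a contradiction.

(ii) Note that $2<p<4$, so $8/(6-p)<p$. Let $q_1\in(4,6)$ satisfy $q\le q_1\le8-p$ and $8/(q_1-2)\le p$. Then $V(a)\le-\frac c2a^p+C'a^{q_1}$. Put $Y=\int|u_f|^pd\nu<\infty$, and choose $s\in\operatorname{supp}\mu$ with $\|T_sf\|_p^p\le Y$. Apply Lemma \ref{lem:Lq} to $T_sf$ and interpolate between $L^2$ and $L^p$. This gives
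\[
N(f)\le-\tfrac c2Y+C\|f\|^{q_1-p\vartheta}Y^\vartheta,\qquad\vartheta=\frac{6-q_1}{p-2}.
\]
The choice $q_1=8-p$ has $\vartheta=1$ and shows that $\lcr>0$.

If $p+q<8$, take $q_1$ slightly below $8-p$, so that $\vartheta>1$. Along a sequence with $N(f_n)>0$ and $\|f_n\|^2\downarrow\lcr$, the quantity $Y$ then stays away from zero. Apply Proposition \ref{prop:split}(iii) with the potential $a^p$, and then Lemma \ref{lem:thr}.

(iii) Let $\psi$ be bounded below near $r_0$. Take $f=\sqrt{\lambda/l}\,T_{-r_0}[g(\cdot/l)]$ with $g$ a normalized Gaussian and $l\to0$. Then $\|T_rf\|_\gamma^\gamma$ is comparable to $(l+|r-r_0|/l)^{1-\gamma/2}$. Hence
\[
\int|u_f|^qd\nu\gtrsim l^{3-q/2},\qquad\int|u_f|^pd\nu\lesssim l^{\min\{3-p/2,\;p/2-1\}}\log(1/l).
\]
Since $q>p$ and $p+q>8$, the first term dominates. So $E_\lambda<0$ for every $\lambda$.
\end{proof}

\section{Nonexistence}\label{sec:non}
We prove Theorem \ref{thm:counter}. After multiplying $V$ by $\dav$, we may assume $\dav=1$. The idea is to use two widely separated values of $r$. At the first, a double well makes the pulse flat, with a fixed cost for its edges. At the second, $T_rf$ is essentially a rescaled $\hat f$, and we penalize its large values. This forces a chirp whose cost is cubic in $\lambda$, so that the pulse has a preferred size.

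\subsection{A model with two atoms}
For a large parameter $m$ put
\[
R=m^5,\qquad\eta=m^{-2},\qquad\Lambda=2/m,\qquad b=(m^3/6)^{1/2},
\]
and let $G(\rho)=\Lambda\min\{(\rho-b)_+,(2m^3-\rho)_+\}$. Define
\[
U_1(a)=\tfrac12a^2(1-a^2)^2,\qquad U_2(a)=\frac{G(2Ra^2)}{2R}.
\]
Then $0\le U_2(a)\le\Lambda a^2$, and $U_2$ has compact support in $(0,1/m]$. Let $H_0$ be the energy for
\[
V_0=-U_1-\eta^{-1}U_2,\qquad\mu_0=(1-\eta)\delta_0+\eta\delta_R .
\]
The explicit kernel of $T_s$ gives, for $s>0$,
\begin{equation}\label{far}
\big|\mathcal F(e^{ix^2/4s}h)(k)\big|^2=2s\,|T_sh(2sk)|^2 .
\end{equation}
So, with $\Gamma(h)=\int G(|\hat h|^2)\,dk$,
\[
H_0(f)=\tfrac12\|f'\|^2+(1-\eta)\int\Big(U_1+\frac{U_2}{\eta}\Big)(|f|)+\eta\int U_1(|T_Rf|)+\Gamma(e^{ix^2/4R}f).
\]

\begin{lemma}\label{lem:model}
As $m\to\infty$,
\[
\inf_{\|f\|^2=m}H_0(f)\le\tfrac34+o(1),\qquad\inf_{\|f\|^2=\theta m}H_0(f)\ge\tfrac12+\tfrac14\theta^3-o(1),
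\]
uniformly for $1\le\theta\le5/4$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Let $g(x)=(1+e^{2(|x|-L)})^{-1/2}$, with $L=m/2+o(1)$ chosen so that $\|g\|^2=m$. Since $|g'|=g(1-g^2)$,
\[
\tfrac12\|g'\|^2+\int U_1(g)\le2\int_0^1a(1-a^2)\,da=\tfrac12 .
\]
Take $f=e^{i\beta x^2}g$ with $\beta=1/(2b)$. The chirp adds $2\beta^2\int x^2g^2=\frac14+o(1)$ to the kinetic energy. Next,
\[
\eta^{-1}\int U_2(g)\le2m\int_{g\le1/m}g^2=O(1/m).
\]
Also $\|T_Rf\|_\infty\le R^{-1/2}\|g\|_1\le1$, so $\eta\int U_1(|T_Rf|)\le\eta m$.

For the last term, define $s$ by $1/(4s)=\beta+1/(4R)$, so that $2s\le b$. By \eqref{far} and $g\le1$,
\[
\Gamma(e^{ix^2/4R}f)\le\Lambda\int(|T_sg|^2-1)_+\,dx\le2\Lambda\sqrt m\,\|T_sg-g\| .
\]
From $|\hat g(k)|\le2/|k|$ we get $\|T_sg-g\|^2\le C\sqrt s\le Cm^{3/4}$. So this term is $O(m^{-1/8})$.

\emph{Lower bound.} Since $\frac12+\frac14\theta^3<1$, we may assume $H_0(f)\le1$. Then $\|f'\|^2\le2$ and $\int U_1(|f|)\le2$. Fix a small $\delta>0$ and let $J=\{\delta<|f|<1-\delta\}$. We have
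\[
\int_{|f|<1-\delta}|f|^2\le C_\delta,\qquad|J|\le C_\delta .
\]
Let $n$ be the number of components of $\{|f|>\delta\}$ on which $|f|$ reaches $1-\delta$. For large $m$ we have $n\ge1$. Each such component contains two crossings from $\delta$ to $1-\delta$. The Modica--Mortola bound \cite{Modica} gives
\begin{equation}\label{MM}
\int_J\Big(\tfrac12|f'|^2+U_1(|f|)\Big)\ge2n\int_\delta^{1-\delta}a(1-a^2)\,da\ge n\big(\tfrac12-3\delta^2\big).
\end{equation}
If $n\ge2$, this yields $H_0(f)\ge1-6\delta^2-o(1)$, which suffices.

Let $n=1$, call the component $I$, and translate so that $0\in I$. Then $|I|\le2m/\delta^2$. Both $f$ and $e^{ix^2/4R}f$ lie within $L^2$ distance $C_\delta$ of $\id_If$. Moreover $|\widehat{\id_If}|^2\le m^3$ for large $m$, and $G(\rho)=\Lambda(\rho-b)_+$ for $\rho\le m^3$. Both $G$ and $\Lambda(\rho-b)_+$ are $\Lambda$-Lipschitz, and $\Lambda\sqrt m\to0$. Therefore
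\[
\Gamma(e^{ix^2/4R}f)\ge\Lambda\int(|\hat f|^2-b)_+\,dk-o(1).
\]
Let $\kappa=m^{-1/4}$, and let $f_1$ be the part of $f$ with frequencies $|k|\le\kappa$. Then $\|f_1'\|_\infty\le\sqrt\kappa\,\|f'\|=o(1)$. So $\|f'\|_{L^2(J)}\le\|(f-f_1)'\|+o(1)$, and \eqref{MM} uses only the kinetic energy of $f-f_1$. Thus
\[
H_0(f)\ge\tfrac12-3\delta^2+\int_{|k|\le\kappa}\Big(\tfrac12k^2|\hat f|^2+\Lambda(|\hat f|^2-b)_+\Big)dk-o(1).
\]
Put $K=\theta m/(2b)$, so that $K^2=3\theta^2/(2m)\le2\Lambda$. For all $\rho\ge0$,
\[
\tfrac12k^2\rho+\Lambda(\rho-b)_+\ge\tfrac12K^2\rho-\tfrac12b(K^2-k^2)_+ .
\]
Also $\|f_1\|^2\ge\theta m-2\sqrt m$. Hence the last integral is at least
\[
\tfrac12K^2\theta m-\tfrac23bK^3-o(1)=\tfrac14\theta^3-o(1).
\]
As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Regularization}
Put $V_1(a)=V_0(a)+\frac4{5m}a^2$. This lowers the energy at power $\theta m$ by $\frac45\theta$. On $[\frac65,\frac54]$ we have $\frac12+\frac14\theta^3-\frac45\theta\ge-0.028$. So we can fix $m$ so large that the new energy $H_1$ satisfies
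\begin{equation}\label{gap}
\inf_{\|f\|^2=m}H_1(f)<-0.045,\qquad\inf_{\frac65m\le\|f\|^2\le\frac54m}H_1(f)>-0.035 .
\end{equation}
These inequalities persist when $U_2$ is slightly mollified. We may therefore assume $V_1\in C^1$.

They also persist when $\mu_0$ is replaced by a weakly close probability measure. Indeed, $V_1(a)\le a^2$, so only functions in
\[
\mathcal B=\{f:\|f\|^2\le2m,\ \|f'\|^2\le4m\}
\]
matter. For these, $\|T_rf-T_sf\|\le\sqrt{2|r-s|}\,\|f'\|$. Hence the maps $r\mapsto\int V_1(|T_rf|)\,dx$, $f\in\mathcal B$, are uniformly bounded and equicontinuous. We fix such a measure $\mu$ whose density $\psi$ is a positive step function on $[0,R]$. It comes from a piecewise constant profile: let $D$ run from $0$ to $R$ with speed $1/\psi(D)$, and then back.

It remains to remove the quadratic behavior of $V_1$ at zero.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For $0<\veps<1$ let
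\[
V_\veps(a)=\frac{a}{a+\veps}V_1(a).
\]
This potential obeys B1, $|V_\veps'(a)|\le C_\veps(a^2+a^5)$ and $V_\veps(a)\le a^2$. Denote its energy by $H_\veps$ and its ground state energy by $E_\lambda$. By \eqref{gap}, dominated convergence and Lemma \ref{lem:basic}, for small $\veps$ we have $-\lambda\le E_\lambda<-0.045$ for all $\lambda\ge m$.

Suppose that $f$ is a minimizer for some $\lambda\in[\frac65m,\frac54m]$. Then $f\in\mathcal B$, and $f$ solves \eqref{EL}. Since $E$ is nonincreasing, $H_\veps(tf)\ge H_\veps(f)$ for $t<1$. Hence $\omega\le0$. Write $u=u_f$. From now on, constants do not depend on $\veps$ or $f$.

On the range of $|u|$ we have $|V_\veps'(a)|\le Ca$. There is also $a_1>0$ such that
\begin{equation}\label{defoc}
V_\veps(a)\le0,\qquad aV_\veps'(a)\le-\frac{a^3}{2(a+\veps)}\qquad\text{for }a\le a_1 .
\end{equation}
Let $\Omega$ be the set of $x$ such that $|u(r,x)|>a_1$ for some $r\in[0,R]$. It is nonempty, because $N(f)>0$. For $f\in\mathcal B$, the functions $u$ are uniformly H\"older continuous on $\R^2$ and bounded in $L^2([-1,R+1]\times\R)$. So a maximal $1$-separated subset $Z$ of $\Omega$ has at most $C$ points. Put $d(x)=\operatorname{dist}(x,Z)$.

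We test \eqref{EL} with a linearly growing weight, in the spirit of \cite{Lieb}. For $M>0$, let $w$ be the convolution of $\min\{d,M\}$ with a fixed mollifier supported in $[-1,1]$. Then $w\ge0$, $|w'|\le1$, $|w''|\le C$, and $w\le2$ on $\Omega$. By Duhamel's formula,
\[
\|T_r(wf)-wT_rf\|\le R\big(2\|f'\|+\|w''\|_\infty\|f\|\big)\le C\qquad\text{for }0\le r\le R .
\]
Pairing \eqref{EL} with $wf$ and taking real parts therefore gives
\[
0\ge\omega\int w|f|^2\ge\int w|f'|^2-\int w\,|u|\,V_\veps'(|u|)\,d\nu-C ,
\]
with $C$ independent of $M$. The region $|u|>a_1$ contributes $O(1)$. Using \eqref{defoc} and letting $M\to\infty$, we obtain
\[
\int(1+d)\frac{|u|^3}{|u|+\veps}\,d\nu\le C .
\]
Distinguishing whether or not $a\ge\sqrt\veps/(1+d)$ shows that
\[
\frac{\veps a^2}{a+\veps}\le\sqrt\veps\,(1+d)\frac{a^3}{a+\veps}+\frac{\veps}{(1+d)^2}.
\]
Since $\int(1+d)^{-2}dx\le2\,\#Z\le C$, we conclude that
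\[
|H_\veps(f)-H_1(f)|\le C\int\frac{\veps|u|^2}{|u|+\veps}\,d\nu\le C\sqrt\veps .
\]
Thus $H_1(f)<-0.045+C\sqrt\veps$. For small $\veps$ this contradicts \eqref{gap}, uniformly in $\lambda\in[\frac65m,\frac54m]$. So $V=V_\veps$ has the required properties.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BL} H.~Br\'ezis and E.~H.~Lieb, \textit{A relation between pointwise convergence of functions and convergence of functionals.} Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{CHL} M.-R.~Choi, D.~Hundertmark, and Y.-R.~Lee, \textit{Thresholds for existence of dispersion management solitons for general nonlinearities.} SIAM J. Math. Anal. \textbf{49} (2017), 1519--1569. arXiv:1508.05888.

\bibitem{CL} M.-R.~Choi and Y.-R.~Lee, \textit{Ground states of the two-dimensional dispersion managed nonlinear Schr\"odinger equation.} arXiv:2409.14686.

\bibitem{FLL} G.~Feng, J.~Lee, and S.~Lee, \textit{Orthonormal Strichartz estimates over fractal time.} arXiv:2610.18042.

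\bibitem{GT} I.~Gabitov and S.~K.~Turitsyn, \textit{Averaged pulse dynamics in a cascaded transmission system with passive dispersion compensation.} Opt. Lett. \textbf{21} (1996), 327--329.

\bibitem{HL} D.~Hundertmark and Y.-R.~Lee, \textit{On non-local variational problems with lack of compactness related to non-linear optics.} J. Nonlinear Sci. \textbf{22} (2012), 1--38.

\bibitem{HLRZ} D.~Hundertmark, Y.-R.~Lee, T.~Ried, and V.~Zharnitsky, \textit{Solitary waves in nonlocal NLS with dispersion averaged saturated nonlinearities.} J. Differential Equations \textbf{265} (2018), 3311--3338. arXiv:1707.06944.

\bibitem{JL} L.~Jeanjean and S.-S.~Lu, \textit{On global minimizers for a mass constrained problem.} arXiv:2108.04142.

\bibitem{Kunze} M.~Kunze, \textit{On a variational problem with lack of compactness related to the Strichartz inequality.} Calc. Var. Partial Differential Equations \textbf{19} (2004), 307--336.

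\bibitem{LLR} J.~B.~Lee, S.~Lee, and L.~Roncal, \textit{Strichartz and local smoothing estimates for the fractional Schr\"odinger equations over fractal time.} arXiv:2508.16102.

\bibitem{Lieb} E.~H.~Lieb, \textit{Bound on the maximum negative ionization of atoms and molecules.} Phys. Rev. A \textbf{29} (1984), 3018--3028.

\bibitem{Modica} L.~Modica, \textit{The gradient theory of phase transitions and the minimal interface criterion.} Arch. Rational Mech. Anal. \textbf{98} (1987), 123--142.

\bibitem{OT} T.~Ozawa and Y.~Tsutsumi, \textit{Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations.} Differential Integral Equations \textbf{11} (1998), 201--222.

\bibitem{Rumin} M.~Rumin, \textit{Balanced distribution-energy inequalities and related entropy bounds.} Duke Math. J. \textbf{160} (2011), 567--597.

\bibitem{Stan} M.~Stanislavova, \textit{Regularity of ground state solutions of dispersion managed nonlinear Schr\"odinger equations.} J. Differential Equations \textbf{210} (2005), 87--105.

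\bibitem{Weinstein} M.~I.~Weinstein, \textit{Nonlinear Schr\"odinger equations and sharp interpolation estimates.} Comm. Math. Phys. \textbf{87} (1983), 567--576.

\bibitem{ZGJT} V.~Zharnitsky, E.~Grenier, C.~K.~R.~T.~Jones, and S.~K.~Turitsyn, \textit{Stabilizing effects of dispersion management.} Physica D \textbf{152--153} (2001), 794--817.
\end{thebibliography}
\end{document}
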